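\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\DD{{\mathbf D}}
\def\ZZ{{\mathbf Z}}
\def\QQ{{\mathbf Q}}
\def\A{{\mathcal A}}
\def\E{{\mathcal E}}
\def\HH{{\mathcal H}}
\def\K{{\mathcal K}}
\def\sub{\subseteq}
\def\iso{\simeq}
\def\pr#1{\langle #1\rangle}
\def\fl#1{\lfloor #1\rfloor}
\def\gr{\operatorname{gr}}
\def\tr{\operatorname{tr}}
\def\rad{\operatorname{rad}}
\def\Hom{\operatorname{Hom}}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\thmref}[1]{theorem~\ref{#1}}
\newcommand{\lemref}[1]{lemma~\ref{#1}}
\newcommand{\propref}[1]{proposition~\ref{#1}}

\begin{document}

\title[Supersingular locus for inseparable polarizations]
{The dimension of the supersingular locus \\ for inseparable polarizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

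\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. We write
$\A_{g,d}$ for the moduli space over $k$ of abelian varieties of dimension $g$
with a polarization of degree $d^2$, and $S_{g,d}\sub\A_{g,d}$ for the closed
subset of supersingular ones. When $d$ is prime to $p$, the dimension of
$S_{g,d}$ is $\fl{g^2/4}$ by the theorem of Li and Oort, see \cite{LO}.

For inseparable polarizations this fails already when $g=3$, as Katsura and
Oort observed \cite{KO}. Norman and Oort \cite{NO} proved that the locus of
$p$-rank zero has dimension $g(g-1)/2$ for every $d$. Oort \cite{Oort} showed
that the dimension of each component of $S_{g,d}$ lies between $\fl{g^2/4}$ and
$g(g-1)/2$, and that the larger value is reached for suitable $d$.

These bounds differ by about $g^2/4$, and they leave open how the dimension
depends on $d$. We show that, for $g$ not too small, the excess over
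$\fl{g^2/4}$ is quadratic in the $p$-adic valuation of $d$, and we find the
leading coefficient.

\begin{thm}\label{main}
Let $p$ be any prime, and let $p^n$ be the largest power of $p$ dividing $d$.
Then for all $g$,
\[
\dim S_{g,d}\le \fl{g^2/4}+n(n+6)/6,
\]
and if $g\ge 2n$,
\[
\dim S_{g,d}\ge \fl{g^2/4}+\fl{n(n+2)/6}.
\]
\end{thm}

Thus $\dim S_{g,d}=\fl{g^2/4}+n^2/6+O(n)$, uniformly in $p$ and in $g\ge2n$.
This falls short of an exact formula. We expect the lower bound to be the true
value for $g\ge 2n$, but have not proved it, and for $g<2n$ we obtain only the
upper bound.

The excess comes from composition series of the kernel of the polarization. Its
Dieudonn\'e module carries two commuting nilpotent operators, so the problem is
a semilinear and self-dual relative of counting commuting pairs of strictly
triangular matrices. The number $n^2/6$ is half of $(2n)^2/12$, the exponent in
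Higman's lower bound for the number of conjugacy classes of unitriangular
matrices of size $2n$, see \cite{Hig} and \cite{Sof}. No result on that problem
is used here.

\section{Proof of the main theorem}

We shall sort supersingular varieties by the kernel of the polarization, and
estimate separately the number of moduli of the kernel and the dimension of the
set of varieties with a given kernel. One filtration of the kernel controls
both numbers.

We may assume $k$ uncountable. Let $W=W(k)$, with Frobenius $\sigma$ and
fraction field $L$, and let $\DD=W[F,V]$ be the Dieudonn\'e ring. The elements
of a $W$-module of finite length are the points of a perfect affine space, and
its submodules are the points of a perfect projective scheme \cite{Zhu},
\cite{BS}. All sets whose dimension we take, and the graphs of the maps between
them, are countable unions of constructible subsets of products of such spaces.
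The dimension of a union is the supremum of the dimensions of its members. As
$k$ is uncountable, this is well defined and obeys the usual rules for fibers.

Let $N$ be the supersingular isocrystal of height $2g$, with a nondegenerate
alternating form such that
\begin{equation}\label{adj}
\pr{Fx,y}=\pr{x,Vy}^\sigma .
\end{equation}
It is unique up to isometry. Let $X$ be the set of $\DD$-stable lattices
$\Lambda\sub N$ which are contained in the dual lattice $\Lambda^\vee$ with
colength $2n$. Then
\[
\dim S_{g,d}=\dim X .
\]
Indeed, let $A_0$ be superspecial, with a $\ZZ[1/p]$-polarization whose degree
agrees with $d^2$ away from $p$, and identify its isocrystal with $N$. The
abelian varieties $p$-isogenous to $A_0$ are parameterized by a Rapoport--Zink
space, whose perfection is the space of $\DD$-stable lattices in $N$
(\cite{RZ}, \cite[\S3]{Zhu}). This gives a map $X\to S_{g,d}$. Its fibers are
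countable, since the groups $\Hom(A,A_0)$ are. There are countably many
polarized $A_0$, and the images of the corresponding maps cover $S_{g,d}$.

A \emph{pairing} on a $\DD$-module is an alternating $W$-bilinear form with
values in $L/W$ satisfying \eqref{adj}. A \emph{polarized module} is a
$\DD$-module $K$ of finite length, with $F$ and $V$ nilpotent, together with a
perfect pairing. For $K$ of length $2n$ put
\[
Y_g(K)=\{(\Lambda,\iota)\mid \Lambda\in X,\
\iota\colon\Lambda^\vee/\Lambda\iso K \text{ as polarized modules}\}.
\]
Let $f(K)$ be the dimension of the variety of \emph{self-dual flags} of $K$,
i.e., of composition series $(K_i)$ with $K_i^\perp=K_{2n-i}$.

A \emph{filtration} of $K$ is a decreasing chain of $W$-submodules $K^i$,
$i\in\ZZ$, going from $K$ to $0$, such that
\[
FK^i+VK^i\sub K^{i+2}.
\]
Then $G=\gr K$ is a \emph{graded module}: a finite-dimensional graded
$k$-vector space with commuting operators $F$ and $V$ of degree $2$, which are
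$\sigma$-linear and $\sigma^{-1}$-linear. A \emph{homomorphism} of graded
modules is a homogeneous map which commutes with $F$ and $V$ and is
$\sigma^r$-linear for some $r\in\ZZ$. We call $G$ \emph{rigid} if it has no
nonzero endomorphism of negative degree.

The \emph{type} of the filtration is the sequence $h_i=\dim G_i$. Put
\[
q_j=\sum_i h_ih_{i+j},\qquad
\psi(h)=\sum_i(h_i+h_{i+1})^2=2q_0+2q_1 .
\]
Let $\Psi(K)$ be the largest value of $\psi$ on the filtrations of $K$, and
call those which attain it \emph{maximal}. A filtration of a polarized module
is \emph{self-dual} if $(K^i)^\perp=K^{1-i}$. In that case $G_i$ is dual to
$G_{-i}$ under the induced form, whose values lie in $p^{-1}W/W=k$.

The following four propositions are proved in the later sections.

\begin{prop}\label{fiber}
If $K$ is polarized of length $2n$, then
$\dim Y_g(K)\le\fl{g^2/4}+n+f(K)$, with equality when $g\ge2n$.
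\end{prop}

\begin{prop}\label{flags}
Every polarized module satisfies $8f(K)\le\Psi(K)$.
\end{prop}

\begin{prop}\label{good}
Every polarized module has a self-dual maximal filtration such that $\gr K$ is
rigid. Its type satisfies $q_3\le q_1$.
\end{prop}

To count polarized modules we use inverse systems, as is done for Gorenstein
algebras in \cite{IK}. Let $P$ be a free $\DD$-module on generators $e_u$ of
prescribed degrees, filtered so that $F$ and $V$ have degree $2$ and $p$ has
degree $4$. A pairing on $P$ is given by the values $\pr{e_u,e_v}$ for $u<v$
and $\pr{e_u,F^ie_v}$ for $i\ge1$, and these can be chosen freely. The pairings
with $\pr{P^i,P^{1-i}}=0$ for all $i$ form a perfect affine space $\Omega(P)$.
Each $\omega\in\Omega(P)$ defines a filtered polarized module
$K_\omega=P/\rad\omega$, and a \emph{leading form} on $\gr P$ which pairs
opposite degrees.

Given a symmetric type $h$, let $P$ have $h_i$ generators of degree $i$. Let
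$\Omega_h\sub\Omega(P)$ consist of those $\omega$ for which the filtration of
$K_\omega$ is self-dual, the $e_u$ give a basis of $G=\gr K_\omega$, and $G$
has no nonzero linear endomorphism of negative degree. Let $w_j$ be the
dimension of the part of degree $-j$ in $\bigwedge^2G$. Note that
$w_j\le q_j/2$.

\begin{prop}\label{moduli}
$\dim\Omega_h\le\sum_{j\ge0}(w_j+q_{j+2}-w_{j+4})$.
\end{prop}

The constant in the theorem comes from an elementary inequality.

\begin{lemma}\label{twelve}
If $x_i\ge0$ is a finitely supported sequence with sum $s$, then
$\sum x_ix_{i+1}-\frac12\sum x_i^2\le s^2/12$.
\end{lemma}
\begin{proof}
Fix $s$, confine the support to a finite interval, and take a maximum. There is
a number $\mu$ with $x_{i-1}-x_i+x_{i+1}=\mu$ whenever $x_i>0$, and the maximal
value is $\mu s/2$. Assume that $\mu>0$ and that $x_1$ is the first nonzero
term. Then $x_2=x_1+\mu$, $x_3=2\mu$ and $x_4=2\mu-x_1$. If $x_4=0$ we get
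$s\ge7\mu$. Otherwise $x_5=\mu-x_1$, and $s\ge6\mu$.
\end{proof}

\subsubsection*{The upper bound}
Consider the triples consisting of $\Lambda\in X$, a point $\omega\in\Omega_h$
with $8f(K_\omega)\le\psi(h)$, and an isomorphism
$\Lambda^\vee/\Lambda\iso K_\omega$. Given $\Lambda$, filter
$\Lambda^\vee/\Lambda$ as in \propref{good}, and let $h$ be the type. By
\propref{flags}, each lifting of a homogeneous basis of the graded module gives
such a triple. These liftings form a set of dimension $\sum_{j\ge0}q_j$. There
are countably many types, so for one of them \propref{fiber} yields
\[
\dim X+\sum_{j\ge0}q_j\le\dim\Omega_h+\fl{g^2/4}+n+\psi(h)/8 .
\]
By \propref{moduli} and the inequality $q_3\le q_1$,
\begin{align*}
\dim X-\fl{g^2/4}
&\le n+w_0+w_1+w_2+w_3-\tfrac34(q_0+q_1)\\
&\le n+\tfrac14(2q_2+q_3-q_0).
\end{align*}
With $D_i=h_i+h_{i+1}$ we have
$2q_2+q_3-q_0=\sum D_iD_{i+2}-\frac12\sum D_i^2$. The $D_i$ of either parity
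add up to $2n$. So this number is at most $2n^2/3$ by \lemref{twelve}, which
gives the first half of \thmref{main}.

\subsubsection*{The lower bound}
Now let $g\ge2n$. We use modules with five layers, in the manner of the
compressed algebras of \cite{Iar}. Let $a,b,c$ be nonnegative integers with
$a+b+c=n$ and $b'=b-2a\ge0$. Let $P$ have $a$ generators of degree $-4$ and
$b'$ of degree $-2$. Then $\gr P$ has dimensions $a$, $b$, $2b-a$ in degrees
$-4$, $-2$, $0$. Counting the admissible values of the pairing on the
generators gives
\[
\dim\Omega(P)=15\tbinom a2+6a+10ab'+6\tbinom{b'}2+2b' .
\]
Let $\Omega'$ be the set of $\omega$ whose leading form has rank $2c$ in degree
$0$, and has radical $I$ equal to zero in negative degrees. If it is not empty,
its codimension is at most $\binom{2b-a-2c}2$, this being the codimension of
the corresponding rank locus of alternating matrices.

It is not empty if $(a,b,c)$ is a sum of copies of $(1,2,1)$, $(0,1,1)$ and
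$(0,2,1)$. For these three triples take the pairing whose only nonzero defining
value is, respectively, $\pr{e_1,F^4e_1}$, $\pr{e_1,F^2e_1}$ or
$\pr{e_1,F^2e_2}$, equal to $1/p$. Then form orthogonal sums.

For $\omega\in\Omega'$ we have $\gr\rad\omega=I$. For let $x\in P^i$ have
leading term in $I$, with $i\ge0$. Then $\omega(x,\cdot)$ kills $P^{-i}$, and
induces a linear form on $(\gr P)_{-i-1}$. As $I$ vanishes in this degree, the
linear form can be cancelled by adding to $x$ an element of $P^{i+1}$.
Continuing, we move $x$ into $\rad\omega$. So $K_\omega$ has a self-dual
filtration with layers of lengths $a,b,2c,b,a$, placed in degrees
$-4,-2,\dots,4$.

Shrink $\Omega'$, keeping its dimension, so that the set of self-dual
filtrations of this type on $K_\omega$ has constant dimension $m$. Every
self-dual refinement of one of them is stable under $F$ and $V$, whence
\[
f(K_\omega)\ge m+\tbinom a2+\tbinom b2+c^2 .
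\]
Map the union of the sets $Y_g(K_\omega)$ to $X$. A point in the fiber over
$\Lambda$ is determined by a filtration of $\Lambda^\vee/\Lambda$ and the
images of the generators. So the fibers have dimension at most
$m+2na+(2n-a)b'$. Adding up by means of \propref{fiber}, we find that $m$
cancels and that
\[
\dim X-\fl{g^2/4}\ge e(a,b,c):=ab+2bc-c^2-\tbinom a2-\tbinom b2 .
\]
The triples
\[
(0,0,0),\ (0,1,1),\ (0,2,1),\ (1,2,1),\ (0,3,2),\ (1,4,2)
\]
have $n=0,2,3,4,5,7$ and $e=0,1,2,4,5,10$, which is $\fl{n(n+2)/6}$ in each
case. Adding $(1,3,2)$ raises $n$ by $6$, and raises both $e$ and $n(n+2)/6$ by
$2n+8$. This covers all $n\ne1$.

For $n=1$ let $K$ be the module of the $p$-torsion of a supersingular elliptic
curve. Its automorphism group has dimension at most $1$ (see the next section),
so $\dim X\ge\dim Y_g(K)-1=\fl{g^2/4}$. This proves \thmref{main}.

\section{The lattices with a given kernel}

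Here we prove \propref{fiber}, by induction from $g-2$ to $g$. The method is a
form of the reduction to a Levi subgroup used for affine Deligne--Lusztig
varieties in \cite{GHKR}. We write $M^*=\Hom_W(M,L/W)$.

\begin{lemma}\label{lang}
Let $\Lambda$ be a $\DD$-stable lattice in a supersingular isocrystal $N$ of
height $2r$. Then $F-V$ is surjective on $N/\Lambda$, with kernel of dimension
$r$.
\end{lemma}
\begin{proof}
Put $\tau=V^{-1}F$, and choose a lattice $M\sub\Lambda$ with $FM=VM\sub M$. By
Lang's theorem $\tau-1$ is surjective on $N$ and on $F^{-1}M$. So $F-V$ is
surjective on $N/M$, with kernel $(F^{-1}M+N^\tau)/M$. This is a countable
union of cosets of $F^{-1}M/M$, and has dimension $r$. On $\Lambda/M$ the
kernel and the cokernel of $F-V$ have equal dimensions. Now apply the snake
lemma.
\end{proof}

In height $2$ the $\DD$-stable lattices form a chain $F^iM$, and each is
isomorphic to $M=\DD/\DD(F-V)$. The module $E=N/M\iso M^*$ has exactly one
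submodule $E_r$ of each length $r$. For any $\DD$-module $T$,
\begin{equation}\label{hom}
\Hom_\DD(T,E)=\ker(F-V\colon T^*\to T^*).
\end{equation}
As $E_r^*\iso E_r$, the lemma shows that $\Hom_\DD(E_r,E)$ has dimension at
most $1$, with equality for $r=1$. For $g=1$ the set $X$ is countable and
$\Lambda^\vee/\Lambda\iso E_{2n}$, so \propref{fiber} holds. For $g=0$ it is
trivial.

Let $g\ge2$. Give $N\oplus K$ the difference of the two pairings, with values
in $L/W$. By a Lagrangian we mean a $\DD$-submodule $\Gamma=\Gamma^\perp$ which
is finitely generated over $W$. Taking graphs identifies $Y_g(K)$ with the set
of Lagrangians such that $\Gamma\cap K=0$. More generally, for an isotropic
submodule $T\sub K$, those with $\Gamma\cap K=T$ form $Y_g(T^\perp/T)$.

Write $N=N_1\oplus N'\oplus N_2$, where $N_1$ and $N_2$ are isotropic of height
$2$, dual to each other and orthogonal to $N'$. A Lagrangian $\Gamma$
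determines the following data:
\begin{enumerate}
\item the lattice $\Gamma_1=\Gamma\cap N_1$, for which there are countably many
choices;
\item the image $\Gamma'$ of $\Gamma_0=\Gamma\cap N_1^\perp$ in $N'\oplus K$,
which is a Lagrangian;
\item the $\DD$-linear map $\phi\colon\Gamma'\to N_1/\Gamma_1\iso E$ whose
graph is $\Gamma_0/\Gamma_1$.
\end{enumerate}

\begin{lemma}\label{center}
Every triple $(\Gamma_1,\Gamma',\phi)$ arises in this way, from a set of
Lagrangians of dimension $1$.
\end{lemma}
\begin{proof}
The triple defines an isotropic submodule $\Gamma_0$ and an exact sequence
\[
0\to E\to\Gamma_0^\perp/\Gamma_0\to\Gamma_2\to0,
\]
where $\Gamma_2\sub N_2$ is dual to $\Gamma_1$. We are asking for its isotropic
splittings. Let $v$ generate $\Gamma_2$, with $Fv=Vv$. A splitting is a lifting
$x$ of $v$ with $Fx=Vx$. By \lemref{lang} these liftings exist and form a set
of dimension $1$.

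The splitting is isotropic when $Q(x)=\pr{x,Fx}$ vanishes. By \eqref{adj} we
have $Q(x)^\sigma=-Q(x)$, so $Q(x)\in\QQ_{p^2}/\ZZ_{p^2}$. For $z\in E$ with
$Fz=Vz$,
\[
Q(x+z)=Q(x)+c-c^\sigma,\qquad c=\pr{z,Fv}.
\]
As $z$ runs through the image of $N_1^\tau$, the element $c$ runs through
$\QQ_{p^2}/\ZZ_{p^2}$. Since $\ZZ_{p^2}$ has a normal basis over $\ZZ_p$, we
can make $Q$ vanish, also when $p=2$. Finally, adding an element of $E_1$ does
not change $Q$.
\end{proof}

Put $T=\Gamma'\cap K$. Then $\Gamma\cap K$ is the kernel of $\phi|_T$. The
quotient $\Gamma'/T$ is a lattice in $N'$. By \eqref{hom} and \lemref{lang},
every map $T\to E$ therefore extends to $\Gamma'$, and the extensions form a
set of dimension $g-2$. Hence $Y_g(K)$ maps with fibers of dimension
\[
g-1=\fl{g^2/4}-\fl{(g-2)^2/4}
\]
onto the set of triples consisting of an isotropic $T\sub K$, an embedding
$T\to E$, and a point of $Y_{g-2}(T^\perp/T)$.

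Fix the length $r$ of $T$. The embeddings contribute at most $\min(r,1)$ to the
dimension. As $T\iso E_r$ has a single composition series, the pairs consisting
of $T$ and a self-dual flag of $T^\perp/T$ inject into the self-dual flags of
$K$. By induction the triples thus have dimension at most
$\fl{(g-2)^2/4}+n+f(K)$. If $g\ge2n$, this value is reached with $r=1$ when
$n>0$, since every self-dual flag begins with some $T\iso E_1$, and with $r=0$
when $n=0$. This proves \propref{fiber}.

\section{The geometry of maximal filtrations}

This section contains the proofs of propositions \ref{flags} and \ref{good}.
Here a \emph{module} is either a $\DD$-module of finite length with $F$ and $V$
nilpotent, or a graded module with its grading forgotten. Filtrations and
$\Psi$ are defined in the same way for both. The socle is $\ker F\cap\ker V$,
and the top is the quotient by the images of $F$ and $V$.

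Given two chains of submodules we may form their termwise sum and intersection,
and this preserves the sum of the two types. If both chains have type $h$, the
new types are $h\pm\delta$, and
\begin{equation}\label{par}
\psi(h+\delta)+\psi(h-\delta)=2\psi(h)+2\psi(\delta).
\end{equation}
Note that $\psi(\delta)\ge2$ unless $\delta=0$. We combine this with a
dimension count which removes one line of the socle at a time, as for nested
Hilbert schemes in \cite[\S3]{ES}.

\begin{lemma}\label{lines}
Let $Z$ be a set of lines in the socle of $K$, of dimension at least $m\ge0$.
Then $\Psi(K/\ell)\le\Psi(K)-4m-2$ for some $\ell\in Z$.
\end{lemma}
\begin{proof}
For $m=0$, extend a filtration of $K/\ell$ by placing $\ell$ in a very high
degree. Let $m>0$. Shrinking $Z$, we may assume that all $K/\ell$ have maximal
filtrations of the same type $h$. Fix $\ell_1\in Z$. The other lines project to
a set of dimension at least $m-1$ in the socle of $K/\ell_1$. By induction
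there is $\ell_2\ne\ell_1$ in $Z$ with
\[
\Psi(K/(\ell_1+\ell_2))\le\psi(h)-4m+2 .
\]
Pull the filtrations of $K/\ell_1$ and $K/\ell_2$ back to $K$. Their
intersection filters $K$, and their sum filters $K/(\ell_1+\ell_2)$. These
modules have different lengths, so \eqref{par} gives
$\Psi(K)+\Psi(K/(\ell_1+\ell_2))\ge2\psi(h)+4$.
\end{proof}

\subsubsection*{Proof of \propref{flags}}
Let $K\ne0$, and send a self-dual flag to its first term. We find a set $Z$ of
lines, of some dimension $m$, with $f(\ell^\perp/\ell)=f(K)-m$ for $\ell\in Z$.
We may assume that all $\ell^\perp/\ell$ have maximal filtrations of one type
$h$. By induction on the length it suffices to show that
$\Psi(K)\ge\psi(h)+8m$, which is clear if $m=0$.

If $m>0$, apply \lemref{lines} to $K$ and then to $K/\ell_1$. This gives a
plane $R=\ell_1+\ell_2$, with both lines in $Z$, such that
\[
\Psi(K/R)\le\Psi(K)-(4m+2)-(4m-2).
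\]
View the filtration of $\ell_i^\perp/\ell_i$ as a chain in $K$. The sum of the
two chains filters $K/R$, and their intersection filters $R^\perp$. These
modules are dual, so they have the same $\Psi$. Now \eqref{par} shows that
$\Psi(K/R)\ge\psi(h)$. \qed

\medskip
For \propref{good} we need Ore's adjoint \cite{Ore}. Let $\varphi=\sum
\varphi_r$ be a finite sum of maps between finite-dimensional $k$-vector
spaces, with $\varphi_r$ being $\sigma^r$-linear. Its adjoint sends a linear
form $\beta$ to $\sum\sigma^{-r}\circ\beta\circ\varphi_r$. \emph{If the adjoint
is injective, then $\varphi$ is surjective.} Indeed, $\varphi$ is a matrix over
the skew ring $k[\sigma,\sigma^{-1}]$, and the adjoint is its transpose for the
anti-involution which fixes $k$ and inverts $\sigma$. The ring is left and
right Euclidean, so we may take the matrix diagonal, and every nonzero entry
acts surjectively on $k$.

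For graded modules $A$ and $B$ put
\[
\chi_j(A,B)=\sum_i\dim A_i\,(\dim B_{i+j}-2\dim B_{i+j+2}+\dim B_{i+j+4}).
\]

\begin{lemma}\label{euler}
If all homomorphisms $A\to B$ of degree $j$ and $B\to A$ of degree $-j-4$
vanish, then $\chi_j(A,B)\le0$.
\end{lemma}
\begin{proof}
Let $C^r_j$ be the space of $\sigma^r$-linear maps $A\to B$ of degree $j$.
Consider the complex of perfect algebraic groups
\[
C^0_j\to C^1_{j+2}\oplus C^{-1}_{j+2}\to C^0_{j+4}
\]
with maps $\phi\mapsto([F,\phi],[V,\phi])$ and
$(\alpha,\alpha')\mapsto[V,\alpha]-[F,\alpha']$. The first map is injective.
Under the trace pairing, the adjoint of the second sends a linear map
$\beta\colon B\to A$ of degree $-j-4$ to the form
$\tr(\alpha[\beta,V])-\tr(\alpha'[\beta,F])$. So the adjoint is injective, and
the second map is surjective.
\end{proof}

Call a filtration \emph{even} if its type vanishes in odd degrees. Any
filtration $\K$ has two even \emph{roundings}, obtained by lowering or by
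raising all odd degrees by one. The value $\psi(\K)$ is the mean of their two
values. So $\K$ is maximal exactly when both roundings are. For a real number
$\gamma$, a filtration is \emph{$\gamma$-optimal} if it is even and maximal,
and minimizes $\sum(i-\gamma)^2h_i$ among the even maximal filtrations.

\begin{lemma}\label{rigid}
Let $\K$ be a filtration whose lower rounding is $\gamma$-optimal and whose
upper rounding is $\gamma'$-optimal, where $\gamma\le\gamma'\le\gamma+2$.
Assume that $G=\gr K$ does not have socle in a degree $a$ and top in a degree
$b>a$ with $b-a$ odd. Then $G$ is rigid. In particular, the graded module of a
$\gamma$-optimal filtration is rigid.
\end{lemma}
\begin{proof}
We use elementary modifications, as in \cite{Lan}. A graded submodule of $G$
can be raised by one degree: take the preimage of its part of degree $i$ as the
new $K^{i+1}$. Likewise a graded quotient can be lowered by one degree. Let
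$u_i$ be the dimensions of the piece which is moved, and put $D_i=h_i+h_{i+1}$
and $\|u\|=\sum(u_i-u_{i+2})^2$. The changes in $\psi$ are, respectively,
\begin{equation}\label{moves}
2\sum u_i(D_{i+1}-D_{i-1})+\|u\|,\qquad 2\sum u_i(D_{i-2}-D_i)+\|u\| .
\end{equation}
Neither can be positive.

Let $s_i$ and $t_i$ be the dimensions of the socle and the top in degree $i$.
We claim that $s_at_b=0$ for $a<b$. If not, choose such a pair with $b-a$
minimal. Then $b-a$ is even, $s_{a-1}=t_{b+1}=0$, and $s_i=t_i=0$ for $a<i<b$.
Raising the socle in degree $a$, or lowering the top in degree $b$, we get
\[
D_{a-1}-D_{a+1}\ge s_a,\qquad D_b-D_{b-2}\ge t_b .
\]
The two left hand sides add up to $\sum_{a<i<b}(h_{i-2}-2h_i+h_{i+2})$. The
Koszul complex $G_{i-2}\to G_i\oplus G_i\to G_{i+2}$ bounds the $i$th term by
$s_{i-2}+t_{i+2}$. So the sum is at most $0$ if $b=a+2$, and at most $s_a+t_b$
in any case. Hence $b\ge a+4$, and both modifications preserve $\psi$.

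Each modification changes just one of the roundings, by moving the piece two
degrees. Optimality gives $a+1\ge\gamma'$ and $b-1\le\gamma$ if $a$ is even,
and $a\ge\gamma$ and $b\le\gamma'$ if $a$ is odd. Either contradicts
$b\ge a+4$, and the claim follows.

Let $\phi\ne0$ be an endomorphism of negative degree. By the claim it does not
factor through a map from the top to the socle, so one of the endomorphisms
$F\phi$ and $V\phi$ is nonzero. It is therefore enough to exclude degrees $-1$
and $-2$. Let $J=G/\ker\phi$, with dimensions $u_i$. We add the changes
\eqref{moves} caused by lowering $J$ and by raising the image of $\phi$.

In degree $-1$ the sum is $2\|u\|>0$, which is impossible. So there are no
endomorphisms of odd negative degree. In degree $-2$ the sum is
$2\|u\|-2\chi_{-3}(J,G)$. A nonzero homomorphism $J\to G$ of degree $-3$, or
$G\to J$ of degree $-1$, would give an endomorphism of $G$ of degree $-3$. By
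\lemref{euler} the sum is again positive.
\end{proof}

For even filtrations $\E=(E^i)$ and $\HH=(H^i)$ we write $\E\le\HH$ if
$E^i\sub H^i$ for all $i$. We write $\E[r]$ for $\E$ with its degrees raised by
the even number $r$.

\begin{lemma}\label{super}
Let $K$ be killed by $p$, and let $\E$ and $\HH$ be even filtrations with rigid
graded modules. Then
\[
\psi(\E+\HH)+\psi(\E\cap\HH)\ge\psi(\E)+\psi(\HH).
\]
\end{lemma}
\begin{proof}
Form the graded modules $U=\bigoplus E^i/(E^i\cap H^i)$ and
$U'=\bigoplus H^i/(E^i\cap H^i)$, summing over even $i$. The left side minus
the right side equals $-4\chi_{-2}(U,U')$. By \lemref{euler} and symmetry, it
suffices to exclude a nonzero homomorphism $U\to U'$ of degree $-2$.

Such a homomorphism gives maps $\phi_i\colon E^i\to K/E^{i-2}$ compatible with
$F$ and $V$. Let $a\ge0$ be the largest even number such that some
$\phi_i(E^{i+a})$ is nonzero. Let $b<0$ be the largest even number such that
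$\phi_i(E^{i+a})$ lies in the image of $E^{i+b}$ for all $i$. The $\phi_i$
induce a nonzero endomorphism of $\gr_\E K$ of degree $b-a<0$.
\end{proof}

\begin{lemma}\label{interlace}
Let $\E$ be $\gamma$-optimal and $\E'$ be $\gamma'$-optimal on a module $K$,
with $\gamma<\gamma'<\gamma+2$. Then $\E\le\E'\le\E[2]$.
\end{lemma}
\begin{proof}
Regard $G=\gr_\E K$ as a module, and denote its filtration by degree again by
$\E$. Every even filtration of $K$ induces one of the same type on $G$. Every
even filtration of $G$ between $\E[-2]$ and $\E$, or between $\E$ and $\E[2]$,
is induced in this way, since on both $K$ and $G$ these correspond to the
graded submodules of $G$.

Let $\HH$ be a $\gamma'$-optimal filtration of $G$, and suppose that
$\E\not\le\HH$. Let $r\ge0$ be the largest even number with $\E\not\le\HH[r]$.
Then $\E\cap\HH[r]$ lies between $\E[-2]$ and $\E$. It comes from $K$, so its
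$\psi$ is at most $\psi(\E)$. Also $\psi(\E+\HH[r])\le\psi(\HH)$. By lemmas
\ref{rigid} and \ref{super}, both are equalities.

For even $i$, let $u_i$ be the colength of the $i$th term of $\E\cap\HH[r]$ in
that of $\E$. It is also the colength of the $i$th term of $\HH[r]$ in that of
$\E+\HH[r]$. The optimality of $\E$ on $K$ and of $\HH[r]$ on $G$ gives
\[
\sum u_i(i-1-\gamma)\le0\le\sum u_i(i-1-\gamma'-r).
\]
This is absurd, as $u\ne0$ and $\gamma'+r>\gamma$. So $\E\le\HH$. In the same
way $\HH\le\E[2]$: otherwise take the largest even $r\ge2$ with
$\HH[-r]\not\le\E$, and use that $\E+\HH[-r]$ comes from $K$ and that
$\gamma'-r<\gamma$.

Thus every $\gamma'$-optimal filtration of $G$ comes from $K$. It follows that
$\E'$ induces a $\gamma'$-optimal filtration on $G$. The required inclusions
therefore hold after passing to $\gr_\E$, and hence they hold in $K$.
\end{proof}

\subsubsection*{Proof of \propref{good}}
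Let $\E$ be $(-\frac12)$-optimal. The dual filtration $\E'$, with terms
$(E^{1-i})^\perp$, is $\frac12$-optimal. By \lemref{interlace}, the formulas
\[
K^{2i}=E^{2i},\qquad K^{1-2i}=(E^{2i})^\perp
\]
define a filtration. It is self-dual, and its roundings are $\E$ and $\E'$, so
it is maximal.

Let $G$ be its graded module. The even part of $G$ is a quotient of $\gr_\E K$,
and the odd part, lowered by one, is a submodule. In $\gr_{\E'}K$ the even part
is a submodule and the odd part, raised by one, is a quotient. So socle in
degree $a$ and top in degree $b>a$, with $b-a$ odd, would give one of these two
rigid modules an endomorphism of negative degree. Hence $G$ is rigid by
\lemref{rigid}. Finally $q_3-q_1=\chi_{-3}(G,G)\le0$ by \lemref{euler}. \qed

\section{The variety of pairings}

It remains to prove \propref{moduli}. We first count the graded modules, and
then their liftings, one degree at a time.

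Let $G=\gr K_\omega$ with $\omega\in\Omega_h$. For a $\sigma$-linear map
$\alpha\colon G\to G$ define $\alpha^*$ by
$\pr{\alpha x,y}=\pr{x,\alpha^*y}^\sigma$, so that $F^*=V$. Put
\begin{align*}
A_1(\alpha)(x\wedge y)&=\pr{\alpha x,Fy}+\pr{Fx,\alpha y},\\
A_2(\alpha)(x\wedge y)&=\bigl(\pr{\alpha^*x,Vy}+\pr{Vx,\alpha^*y}\bigr)^\sigma .
\end{align*}
Both expressions are linear in $\alpha$. We embed $\bigwedge^2G$ in the
self-adjoint operators on $G$ by letting $x\wedge y$ act as
$z\mapsto\pr{z,y}x-\pr{z,x}y$. Then
\begin{equation}\label{trace}
A_1(\alpha)(\beta)=\tr(\alpha\beta V),\qquad
A_2(\alpha)(\beta)=\tr(\alpha V\beta).
\end{equation}
A self-adjoint operator which commutes with $V$ also commutes with $F$.
Therefore
\begin{equation}\label{none}
\beta V\ne V\beta\quad\text{for all nonzero }
\beta\in{\textstyle\bigwedge^2}G\text{ of negative degree.}
\end{equation}

\begin{lemma}\label{orbits}
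Let $G$ be a graded symplectic space and $\Sigma$ its group of isometries of
degree $0$. Then $\Sigma$ has finitely many orbits on the alternating forms
which pair degrees adding up to $-4$, and the stabilizers are smooth.
\end{lemma}
\begin{proof}
Write such a form as $\pr{x,\theta y}$, with $\theta$ of degree $4$. All the
forms $\pr{x,\theta^iy}$ are alternating. Let $\theta^r\ne0=\theta^{r+1}$, and
choose homogeneous $x$ and $y$ with $\pr{\theta^rx,y}=1$. The vectors
$\theta^ix$ and the vectors $\theta^{r-i}y$ are dual bases of two isotropic
subspaces, whose sum splits off orthogonally. Repeating this gives finitely
many normal forms.

It also writes $G$ as a sum of two graded Lagrangians stable under $\theta$.
The Lie algebra of the stabilizer decomposes into a diagonal part and two
off-diagonal parts. The first is tangent to the group of graded automorphisms
of one Lagrangian commuting with $\theta$. An element $\xi$ of either of the
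others is tangent to the subgroup $1+k\xi$. So the stabilizer is smooth.
\end{proof}

\begin{lemma}\label{zero}
The leading forms of the points of $\Omega_h$ make up a set of dimension at
most $w_0+q_2-w_4$.
\end{lemma}
\begin{proof}
The generators identify $G$ with a fixed graded vector space. The leading form
is determined by the symplectic form on $G$, which has $w_0$ parameters, and by
$F$, which has $q_2$. Fix the former. Since $F$ and $V=F^*$ commute,
\[
\pr{Fx,Fy}=t(x,y)^\sigma,\qquad \pr{Vx,Vy}^\sigma=t(x,y)
\]
for one and the same alternating form $t$. For fixed $t$ these are $2w_4$
polynomial equations in the entries of $F$, with differential $(A_1,A_2)$. By
\eqref{trace} their solution set has dimension at most $q_2-2w_4+\dim C$ at
$F$, where
\[
C=\{(\beta_1,\beta_2)\mid \beta_i\in({\textstyle\bigwedge^2}G)_{-4},\
\beta_1V=V\beta_2\}.
\]

Let $B\sub(\bigwedge^2G)_{-4}$ be the annihilator of the forms
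$t(\xi x,y)+t(x,\xi y)$, for $\xi$ in the Lie algebra of $\Sigma$. By
\lemref{orbits} the orbit of $t$ has dimension $w_4-\dim B$. Substituting
$\alpha=F\xi$ and $\alpha=\xi F$ in the identity
$A_1(\alpha)(\beta_1)=A_2(\alpha)(\beta_2)$ shows that $C\sub B\times B$. The
additive map $\beta_1-\beta_2\colon C\to B$ is injective by \eqref{none}, so
$\dim C\le\dim B$. Hence the operators $F$ lying over one orbit have at most
$q_2-w_4$ parameters, and the orbits are finite in number.
\end{proof}

\subsubsection*{Proof of \propref{moduli}}
Fix the leading form, and with it $G$ and the kernel $I$ of $\gr P\to G$. Let
$j\ge1$, and suppose that $\omega,\omega'\in\Omega_h$ have this leading form
and agree on all $P^i\times P^{1-j-i}$. Their difference induces an alternating
$k$-valued form $\eta$ on $\gr P$, which satisfies \eqref{adj} and pairs
degrees adding up to $-j$. Both $\omega$ and $\omega'$ vanish on
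$\rad\omega\times\rad\omega'$, and both radicals have $I$ as their graded
module. Hence $\eta(I,I)=0$. In view of \lemref{zero}, it suffices to show that
the group of forms $\eta$ with these properties has dimension at most
$w_j+q_{j+2}-w_{j+4}$.

Let $s\colon G\to\gr P$ be the linear section given by the generators. The
restriction of $\eta$ to $sG$ accounts for at most $w_j$ parameters, so assume
that it is zero. Define a $\sigma$-linear map $\alpha$ of degree $j+2$ by
\[
\pr{\alpha x,y}=\eta(Fsx,sy),\quad\text{so that}\quad
\pr{x,\alpha^*y}=\eta(sx,Vsy).
\]
The elements $Fsx-sFx$ and $Vsx-sVx$ generate $I$. If $\alpha=0$, they lie in
the radical of $\eta$, and then $\eta=0$. So $\eta\mapsto\alpha$ is injective.
Using $\eta(I,I)=0$ we find
\[
\eta(Fsx,Fsy)=A_1(\alpha)(x\wedge y),\qquad
\eta(Vsx,Vsy)^\sigma=A_2(\alpha)(x\wedge y).
\]
As $F$ and $V$ commute, \eqref{adj} shows that $\alpha$ lies in the kernel of
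$\sigma^{-1}A_1-A_2$.

This additive map goes from a space of dimension $q_{j+2}$ to one of dimension
$w_{j+4}$. By \eqref{trace} its adjoint sends $\beta$ to the form
$\alpha\mapsto\tr(\alpha(\beta V-V\beta))$, and is injective by \eqref{none}.
So the map is surjective, and its kernel has dimension $q_{j+2}-w_{j+4}$. \qed

\end{document}
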